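# A short proof of hyperbolic rank rigidity under quarter pinching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connell, Nguyen and Spatzier proved that a closed manifold of higher hyperbolic rank with sectional curvature $-1\le K\le-\frac14$ is locally symmetric. We give an elementary, self-contained proof, based on a function that is convex along geodesics. The only dynamical input is Poincaré recurrence, so the theorem extends to complete manifolds of finite volume.

## 1. Introduction

Let $M$ be a smooth, connected, complete Riemannian manifold of dimension at least two. Write $SM$ for its unit tangent bundle, $g_t$ for the geodesic flow, and $\gamma_v$ for the geodesic with initial velocity $v$.

We use the definition of [CNS], which asks only for Jacobi fields and only for forward time. The manifold has **higher hyperbolic rank** if, for every $v\in SM$, there is a nonzero Jacobi field $J$ perpendicular to $\gamma_v$ such that
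$$K(J(t),\dot\gamma_v(t))=-1\qquad\text{whenever } t\ge0 \text{ and } J(t)\neq0 .$$

A vector $v$ is **recurrent** if $g_{t_j}v\to v$ for some sequence $t_j\to+\infty$. If $M$ has finite volume, recurrent vectors are dense, by Poincaré's recurrence theorem for the Liouville measure.

**Theorem.** *Let $M$ be complete, of higher hyperbolic rank, with $-1\le K\le-\frac14$. Suppose that recurrent vectors are dense in $SM$, as holds when $M$ is closed or has finite volume. Then $M$ is a locally symmetric space of rank one. If moreover $K<-\frac14$, then $K\equiv-1$.*

### Previous results

Hamenstädt [Ha] proved that closed manifolds of higher hyperbolic rank with $K\le-1$ are locally symmetric. For $-1\le K<0$, Constantine [Cs] used ergodicity of frame flows to obtain constant curvature in odd dimensions, and in even dimensions when $K\le-(0.93)^2$.

For closed $M$, the theorem above is due to Connell, Nguyen and Spatzier [CNS, Theorem 1.1]. Theirs is the only proof of the full statement that I know. It treats the case of a Lyapunov exponent $\frac12$ by a rigidity theorem of Connell [Cn], which rests on Hamenstädt's theorem. In the remaining case it uses Melnick's nonstationary normal forms to integrate a slow unstable distribution. It then proves that the resulting foliation is invariant under stable holonomy, and applies Foulon's theorem on foliations of the sphere at infinity.

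For strict pinching there is now a second route. Building on Cekić, Lefeuvre, Moroianu and Semmelmann [CLMS], a recent preprint of Zhang and Zhang [ZZ] proves Brin's conjecture that the frame flow is ergodic, so Constantine's argument applies. This route is long, and it does not cover the pinching $\frac14$ itself, where the complex, quaternionic and octonionic examples occur.

Rigidity near the locally symmetric metrics is proved in [CNS2, Hu]. Lin [L] treated three-manifolds of finite volume without any curvature bound. The noncompact examples of Lin and Schmidt [LS] show that completeness alone is not enough.

### What is new

The contribution is the proof, together with its extension beyond closed manifolds. It uses the Jacobi equation, the symmetries of the curvature tensor, and recurrence. It needs no earlier rigidity theorem, and no ergodicity, Lyapunov exponents, stable manifolds or boundary at infinity. Strict and non-strict pinching are treated together.

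Let $E(v)$ be the space of parallel fields of curvature $-1$ along $\gamma_v$, and let $B$ be the derivative of $E(v)$ as $v$ turns in its tangent sphere. The main step is identity (7), which shows that $|B|^2$ is convex along geodesics when $-1\le K\le-\frac14$. Recurrence forces equality, and equality forces curvature $-\frac14$ on the complement of $E(v)$. The Jacobi operator is then parallel, so $M$ is locally symmetric.

Several ingredients have precedents. Lemma 1 follows the regular-set and limiting arguments of [BBE, Cs, CNS]. Distributions on tangent spheres are used for rank rigidity in [SSS]. Identity (7) is a pointwise relative of the Pestov identities applied to flow-invariant bundles in [CLMS]. Step 3 of Section 4 is O'Neill's computation of mixed curvature [O]. Everything needed is proved below.

## 2. The parallel fields of curvature $-1$

Our convention is $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$. Put
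$$\bar R(x,y)z=R(x,y)z+\langle y,z\rangle x-\langle x,z\rangle y .$$
This tensor has all the algebraic symmetries of $R$, and its sectional curvature is $K+1$. For $v\in SM$, define a symmetric endomorphism of $v^\perp$ by
$$Ax=A_vx=\bar R(x,v)v .$$
A prime denotes covariant differentiation along a geodesic. The pinching hypothesis and the equation for perpendicular Jacobi fields read
$$0\le A\le\tfrac34,\qquad J''=(1-A)J. \tag{1}$$

Let $\tau_t$ be parallel transport along $\gamma_v$, and set
$$E(v)=\{u\in v^\perp : A_{g_tv}\tau_tu=0\text{ for all }t\in\mathbb R\},\qquad F(v)=v^\perp\cap E(v)^\perp .$$
Let $P$ and $Q$ be the orthogonal projections of the tangent space of $M$ onto $E(v)$ and $F(v)$. By definition, $E$, $F$, $P$ and $Q$ are parallel along every geodesic. Since $A$ is symmetric and vanishes on $E$, it takes values in $F$.

**Lemma 1.** *There is an open, dense, flow-invariant set $\Omega\subset SM$ over which $E$ is a smooth vector bundle of locally constant, positive rank.*

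*Proof.* The endomorphism
$$G_T(v)=\int_{-T}^T\tau_t^{-1}A_{g_tv}\tau_t\,dt$$
depends smoothly on $v$. Since $A\ge0$, its kernel consists of those $u$ with $A_{g_tv}\tau_tu=0$ for $|t|\le T$. These kernels decrease to $E(v)$, so $\ker G_T(v)=E(v)$ for some $T$. With this $T$, every $w$ near $v$ satisfies
$$\dim E(w)\le\dim\ker G_T(w)\le\dim\ker G_T(v)=\dim E(v). \tag{2}$$

Let $\Omega$ be the set of vectors near which $\dim E$ is constant. It is open and flow-invariant. It is dense because, by (2), it contains every point at which $\dim E$ attains its minimum over a given open set. Near a point of $\Omega$ equality holds in (2). There $E$ is the kernel of a smooth endomorphism of constant rank, so it is smooth.

It remains to show that $E(v)\ne0$ for $v\in\Omega$. By density we may assume that $v$ is recurrent. Let $J$ be the Jacobi field given by the rank hypothesis. For $t\ge0$ we have $\langle AJ,J\rangle=0$, hence $AJ=0$ and $J''=J$. Thus $J=e^ta+e^{-t}b$ for $t\ge0$, where $a$ and $b$ are perpendicular parallel fields, not both zero.

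If $a=0$, then $Ab=0$ for $t\ge0$. Otherwise $Aa=-e^{-2t}Ab\to0$. In either case there is a perpendicular unit parallel field $u$ with $(Au)(t)\to0$ as $t\to+\infty$.

Choose $t_j\to+\infty$ with $g_{t_j}v\to v$. After passing to a subsequence, $u(t_j)$ converges to a unit vector $u_\infty\in v^\perp$. For each $t\in\mathbb R$,
$$A_{g_tv}\tau_tu_\infty=\lim_{j\to\infty}(Au)(t+t_j)=0 .$$
Hence $u_\infty\in E(v)$. ∎

## 3. The convexity identity

Let $v(s)$ be a smooth curve in $\Omega$ with footpoints $c(s)$, and let $u(s)\in E(v(s))$ be a smooth field along $c$. From $u=Pu$ and $QP=0$ we get
$$Q\nabla_su=Q(\nabla_sP)u .$$
So at $s=0$ this vector depends only on $u=u(0)$ and on the velocity of the curve $v(s)$ in $SM$, and it depends on them bilinearly. That velocity is described by its horizontal part $y=\dot c(0)$ and its vertical part $x=\nabla_sv(0)$. For $x,y\in v^\perp$ we may therefore write
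$$Q\nabla_su=B_ux+C_uy . \tag{3}$$

This defines endomorphisms $B_u$ and $C_u$ of $v^\perp$. They take values in $F(v)$, are linear in $u\in E(v)$, and depend smoothly on $(v,u)$.

Fix $v\in\Omega$ and $u\in E(v)$. Extend $u$ as a parallel field along $\gamma=\gamma_v$, and write $v$ also for $\dot\gamma$. Then $B=B_u$ and $C=C_u$ are fields of endomorphisms along $\gamma$. Define one more by
$$Lx=\bar R(v,x)u\qquad(x\in v^\perp).$$
It takes values in $v^\perp$, because $\langle Lx,v\rangle=\langle Au,x\rangle=0$.

We now differentiate the two defining properties of $E$: it is parallel along geodesics, and it is killed by $A$.

**Lemma 2.** *With $^*$ denoting the adjoint,*
$$B''=B(1-A)-QL, \tag{4}$$
$$-3L=AB+2B^*A. \tag{5}$$

*Proof of (4).* Let $J$ be any perpendicular Jacobi field along $\gamma$. It is the variation field of a family $\gamma_{v(s)}$ with $v(s)\in\Omega$. Extend $u$ to a smooth field $u(s,t)\in E(g_tv(s))$ that is parallel in $t$. At $s=0$, formula (3) and the definition of curvature give
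$$Q\nabla_su=BJ'+CJ,\qquad \nabla_t\nabla_su=R(v,J)u=LJ-\langle J,u\rangle v .$$
Since $Q$ is parallel and $Qv=0$, it follows that $(BJ'+CJ)'=QLJ$. By (1), this says
$$(B'+C)J'+\big(B(1-A)+C'-QL\big)J=0 .$$
At any given time, $J$ and $J'$ can be prescribed arbitrarily in $v^\perp$. Hence $C=-B'$, and (4) follows.

*Proof of (5).* The pair symmetry of $\bar R$ gives $L^*x=\bar R(u,x)v$. The first Bianchi identity then gives
$$\bar R(u,v)x=-\bar R(v,x)u+\bar R(u,x)v=-Lx+L^*x .$$
Take a curve $v(s)$ through $v$ in a single tangent sphere, with velocity $x$, and extend $u$ to $u(s)\in E(v(s))$. Differentiating $\bar R(u(s),v(s))v(s)=0$ yields
$$\bar R(\dot u,v)v+\bar R(u,x)v+\bar R(u,v)x=0 .$$
The map $\bar R(\cdot,v)v$ kills $E(v)\oplus\mathbb Rv$, and $Q\dot u=Bx$. So the first term is $ABx$, and
$$AB=L-2L^*. \tag{6}$$
The adjoint equation is $B^*A=L^*-2L$. Adding twice this to (6) gives (5). ∎

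For endomorphisms we use the inner product $\langle Y,Z\rangle=\operatorname{tr}(YZ^*)$ and its norm.

**Proposition 3.** *Put $S=B+B^*$. Then*
$$\tfrac12\big(|B|^2\big)''=|B'|^2+\operatorname{tr}\!\Big(B\big(1-\tfrac43A\big)B^*\Big)+\tfrac13\operatorname{tr}(SAS). \tag{7}$$
*All three terms on the right are nonnegative.*

*Proof.* Since $QB=B$, we have $\langle QL,B\rangle=\langle L,B\rangle$. Thus (4) and (5) give
$$\langle B'',B\rangle=\operatorname{tr}(BB^*)-\operatorname{tr}(BAB^*)+\tfrac13\big[\operatorname{tr}(ABB^*)+2\operatorname{tr}(B^*AB^*)\big].$$
Expanding $SAS$ and using $\operatorname{tr}(BAB)=\operatorname{tr}(B^*AB^*)$ shows that the square bracket equals
$$\operatorname{tr}(SAS)-\operatorname{tr}(BAB^*).$$
Since $\frac12(|B|^2)''=|B'|^2+\langle B'',B\rangle$, this proves (7). The second term of (7) is nonnegative because $A\le\frac34$, and the third because $A\ge0$. ∎

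## 4. Proof of the theorem

**Step 1. The three terms in (7) vanish.** Define a smooth function on $\Omega$ by
$$f(v)=\sum_i|B_{u_i}|^2,$$
where $(u_i)$ is any orthonormal basis of $E(v)$. Let $X$ be the generator of the geodesic flow. Taking the $u_i$ parallel along $\gamma_v$, Proposition 3 gives $X^2f\ge0$. So $t\mapsto (Xf)(g_tv)$ is nondecreasing.

If $v\in\Omega$ is recurrent, this function tends to its initial value along a sequence $t_j\to+\infty$. It is therefore constant on $[0,\infty)$, and $X^2f(v)=0$. By density, $X^2f=0$ on all of $\Omega$. Hence each term on the right of (7) vanishes, for every $v\in\Omega$ and every $u\in E(v)$.

If $H$ is symmetric and nonnegative, then $\operatorname{tr}(YHY^*)=|YH^{1/2}|^2$, and the vanishing of this number implies $YH=0$ and $HY^*=0$. We conclude that
$$B'=0,\qquad B\big(1-\tfrac43A\big)=0,\qquad AS=0 . \tag{8}$$

**Step 2. Each $B_u$ vanishes on $E$ and is skew-symmetric.** Since $A$ vanishes on $E$, so does $B$, by the second equation in (8). Also $B^*$ vanishes on $E$, because $B$ takes values in $F$. Thus $S$ vanishes on $E$.

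Let $x$ be a perpendicular parallel field along $\gamma_v$. By (8), the field $Sx$ is parallel and is killed by $A$ at all times. So $Sx\in E$, by the definition of $E$. Hence $S^2=0$, and since $S$ is symmetric, $S=0$.

**Step 3. For $u\in E$ and $x\in F$ we have $|B_ux|=|u|\,|x|$.** We work in the open subset $\Omega\cap S_pM$ of a round unit tangent sphere. Its tangent space at $v$ is $v^\perp=E(v)\oplus F(v)$. Let $D$ be its Levi-Civita connection. By (3),
$$QD_yw=B_wy$$
for every local section $w$ of $E$ and every tangent vector $y$.

Extend $u$ and $x$ to local sections of $E$ and $F$. Step 2 says that, for every section $w$ of $E$,
$$D_uw\in E,\qquad\langle D_xw,x\rangle=0 .$$
Differentiating $\langle x,w\rangle=0$ along $u$ then shows that $D_ux\in F$. Writing $B=B_u$, we obtain
$$\begin{aligned}
\langle D_xD_uu,x\rangle&=0,\\
\langle D_uD_xu,x\rangle&=-\langle D_xu,D_ux\rangle=-\langle Bx,D_ux\rangle,\\
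\langle D_{[x,u]}u,x\rangle&=-\langle[x,u],Bx\rangle=-|Bx|^2+\langle D_ux,Bx\rangle .
\end{aligned}$$
The first line takes $w=D_uu$. The second differentiates $\langle D_xu,x\rangle=0$. The third uses the skew-symmetry of $B$ and $[x,u]=D_xu-D_ux$. The sphere has curvature $1$, so
$$|u|^2|x|^2=\langle D_xD_uu-D_uD_xu-D_{[x,u]}u,\;x\rangle=|Bx|^2 .$$

**Step 4. Conclusion.** Let $v\in\Omega$. By Lemma 1 there is a nonzero $u\in E(v)$, and by Step 3 the map $B_u$ is injective on $F(v)$. For $x\in F(v)$, the vector $x-\frac43Ax$ lies in $F(v)$, and $B_u$ kills it by (8). So this vector is zero. Therefore
$$A=\tfrac34\,Q\quad\text{on }v^\perp,\qquad\text{for all }v\in\Omega. \tag{9}$$

Since $Q$ is parallel, $A'=(\nabla_vR)(\cdot,v)v$ vanishes for $v\in\Omega$. By continuity it vanishes for all $v\in SM$.

In a parallel frame along any geodesic, the Jacobi equation (1) thus has constant coefficients. Its solutions with $J(0)=0$ are odd functions of $t$, so $|J(-t)|=|J(t)|$. The local geodesic symmetry $\exp_p(z)\mapsto\exp_p(-z)$ has a differential that sends $J(t)$ to $J(-t)$ and $\dot\gamma(t)$ to $-\dot\gamma(-t)$. It is therefore an isometry, and $M$ is locally symmetric. Its rank is one because $K<0$.

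Finally, if $K<-\frac14$, then $\frac34$ is not an eigenvalue of $A$. Equation (9) gives $A=0$ on $\Omega$, hence on $SM$, so $K\equiv-1$. ∎
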